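\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\cat}{{}^\frown}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
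\newcommand{\fB}{\mathfrak B}

\title[Embedding into $L$ can require large cardinals]{Embedding a model of set theory into its own constructible universe can require large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins proved that every countable model of set theory is isomorphic to a submodel of its constructible universe. We show that such an embedding, once it is required to be a class, can have large cardinal strength, although it is elementary only for quantifier-free formulas. Suppose that an inner model $M$ has, at all large regular cardinals, functions eventually different from the constructible ones. This can be arranged by forcing over $L$. If $\langle M,\in\rangle$ embeds into $\langle L,\in\rangle$, then $0^\sharp$ exists, and when $M=L[r]$ for a real $r$, there is an embedding exactly when $r^\sharp$ exists. It follows that every countable transitive model of $\ZFC$ has a class-forcing extension that embeds into its constructible universe in no outer model. The proof rests on a new covering lemma: if $0^\sharp$ does not exist, then for suitable singular $\lambda$, given any $\lambda$ many ordinal functions on $\lambda$, one constructible function agrees somewhere with each of them.
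\end{abstract}

\maketitle

\section{Introduction}

This article shows that a map preserving nothing but membership and non-membership can produce $0^\sharp$. An \emph{embedding} of a set or class $A$ into $L$ is an injection $j:A\to L$ such that
$$x\in y\quad\longleftrightarrow\quad j(x)\in j(y)$$
for all $x,y\in A$. Hamkins \cite{Ham13} proved that every countable model $M$ of set theory embeds in this sense into $L^M$. His embedding is built from an external enumeration of $M$. He asked what happens when it is required to be a class: can such embeddings be added by forcing, do they have large cardinal strength, and is $0^\sharp$ involved?

Say that an inner model $M$ \emph{escapes} $L$ if the following holds in $M$. For every sufficiently large regular cardinal $\theta$ and every set of ordinals $R$ of size $\theta$, there is a function $D:R\to\theta$ that agrees with each constructible function at fewer than $\theta$ points. This property has no large cardinal strength. It holds, for example, after adding to $L$ a dominating function at every regular cardinal by an Easton product. It also holds whenever $0^\sharp\in M$.

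\begin{maintheorem}\label{main:strength}
If an inner model $M$ escapes $L$ and embeds into $L$, then $0^\sharp$ exists. It suffices that each set in $M$ should embed into $L$. If $r$ is a real and $L[r]$ escapes $L$, then $L[r]$ embeds into $L$ if and only if $r^\sharp$ exists.
\end{maintheorem}

For these reals, therefore, having a quantifier-free embedding $L[r]\to L$ is equivalent to having a nontrivial elementary embedding $L[r]\to L[r]$. A quantifier-free embedding need not take ordinals to ordinals, and there is no critical point from which to derive a measure. The proof assumes instead that $0^\sharp$ does not exist and extracts from the embedding a large set of ordinals on which $M$ and $L$ induce the same subsets. A fine-structural argument passes from subsets to ordinal-valued functions, and this turns out to be incompatible with escaping.

As a consequence, Hamkins's embeddings cannot in general be added by forcing, or by any other method that preserves $\ZFC$. An \emph{outer model} of a transitive model $M$ is a transitive model $N\supseteq M$ of $\ZFC$ with the same ordinals.

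\begin{maintheorem}\label{main:outer}
Every countable transitive model of $\ZFC$ has a class-forcing extension $M$, of the form $L[r]$ for a real $r$, such that in every outer model of $M$ some set in $M$ fails to embed into $L$. If the original model satisfies $\GCH$, then $M$ can be taken to have the same cofinalities.
\end{maintheorem}

Thus, $M$ does embed into $L^M$, by Hamkins's theorem, but none of the embeddings is amenable to any outer model of $M$. In particular, no outer model of $M$ has a class embedding $j:V\to L$. One may start here with a model of $V=L$, so this obstruction needs no large cardinals.

The main tool is a strengthening of Jensen's covering lemma, which does not mention embeddings. Two functions \emph{meet} if they take the same value at some point. Call a cardinal \emph{ample} if it is singular and is a limit of strong limit cardinals of cofinality $\omega_1$. For example, $\beth_\delta$ is ample for every successor cardinal $\delta\geq\omega_2$.

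\begin{maintheorem}\label{main:covering}
Let $\lambda$ be ample. Then $0^\sharp$ does not exist if and only if for every family of $\lambda$ many functions from $\lambda$ to $L$, there is one constructible function on $\lambda$ that meets them all.
\end{maintheorem}

For a family of constant functions, this is the covering lemma for sets of size $\lambda$. The general statement is the analogue at $\lambda$ of the combinatorial property by which Bartoszy\'nski \cite{Bar87} characterized the uniformity of the meager ideal.

Earlier obstructions to embedding into $L$ were of a different kind. It is reported in \cite{Ham13} that there is no embedding $j:V\to L$ if every set has a sharp, an observation of Magidor, or after adding $\kappa^+$ many Cohen subsets to $\kappa$. In later unpublished work of Hamkins, Magidor, Woodin and others, announced in \cite{Ham15}, such an embedding is shown to imply the $\GCH$ at uncountable cardinals and the nonexistence of $0^\sharp$. Fuchs, Gitman and Hamkins \cite{FGH17} used a Mahlo cardinal to force the existence of a transitive $\omega_1$-like model that does not embed into its own $L$. The models of main theorem \ref{main:outer} satisfy the $\GCH$, can have the cardinals of $L$, and remain counterexamples in every outer model. We do not decide here whether some universe other than $L$ can have a class embedding $j:V\to L$.

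We work in G\"odel--Bernays set theory with choice for sets. Inner models satisfy $\ZFC$, and cardinals, cofinalities and stationarity are computed in $V$ unless we say otherwise. We use the following consequences of the nonexistence of $0^\sharp$, the first due to Jensen and the second to Kunen; see \cite[chapter 18]{Jec03}.
\begin{enumerate}
\item[(C1)] Every set $X\subseteq L$ is contained in a constructible set of size at most $|X|+\aleph_1$. Every singular cardinal $\mu$ is singular in $L$, and $(\mu^+)^L=\mu^+$. Hence every $X\subseteq L$ of size at most $\mu$ is contained in the range of a constructible function on $\mu$.
\item[(C2)] If $\theta$ is an uncountable regular cardinal and $X\prec L_\theta$ has size $\theta$, then $X=L_\theta$.
\end{enumerate}
The same facts hold for $L[a]$, where $a$ is a real, if $a^\sharp$ does not exist. Main theorems \ref{main:strength}, \ref{main:outer} and \ref{main:covering} are proved below as theorems \ref{thm:strength}, \ref{thm:outer} and \ref{thm:covering}.

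\section{A constructible Sierpi\'nski sequence}

Sierpi\'nski's onto mapping principle asserts, in one of its forms, that there is a sequence of functions such that any given function meets all but boundedly many of them; see \cite{Mil14,IR21}. We need a constructible sequence that has this property with respect to all functions in $V$.

\begin{theorem}\label{thm:sierpinski}
Assume that $0^\sharp$ does not exist. Let $\mu$ be a strong limit cardinal of cofinality $\omega_1$, and let $\theta=\mu^+$. There is a constructible sequence of functions $\pi_\beta:\beta\to L_\theta$, for $\beta<\theta$, such that whenever $A\subseteq\theta$ is unbounded and $k:A\to L_\theta$, the function $\pi_\beta$ meets $k$ for all sufficiently large $\beta$.
\end{theorem}

The proof uses Todorcevic's walks and oscillations \cite{Tod87}. It also borrows Shelah's technique of steering a walk through marked stationary sets \cite{She97}, and Moore's device of obtaining all colors from long intervals of oscillation numbers \cite{Moo06}. The additional difficulty is that every ingredient of the definition must lie in $L$, while stationarity refers to $V$. We begin with the oscillation argument.

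Let $\kappa$ be an ordinal of uncountable cofinality. A nonempty set $\cX\subseteq\kappa^{<\omega}$ is \emph{right-extendible} if for every $\rho\in\cX$ and $\nu<\kappa$, some sequence $\rho\cat\tau\in\cX$ has an entry $\geq\nu$. Define \emph{left-extendible} in the same way, using $\tau\cat\rho$.

\begin{lemma}\label{lem:osc}
There is a constructible $c:\kappa^{<\omega}\to\omega$ such that whenever $\cX$ is right-extendible and $\cY$ is left-extendible, $c$ takes every value on $\{\rho\cat\sigma\mid\rho\in\cX,\ \sigma\in\cY\}$.
\end{lemma}

\begin{proof}
An entry of a finite sequence $u$ is a \emph{left record} if it exceeds all entries to its left, and a \emph{right record} if it exceeds all entries to its right. A \emph{gap} of $u$ is the open interval of ordinals between two consecutive left records. Let $\osc(u)$ be the number of gaps that contain a right record, and let $c(u)$ be the exponent of $2$ in $\osc(u)+1$. It suffices to show, for each $m\geq1$, that $\osc(\rho\cat\sigma)$ takes $m$ consecutive values.

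An extension of $\rho$ in $\cX$ \emph{jumps over} $[\alpha,\nu)$ if it has no entry in that interval and has an entry $\geq\nu$. Call $\alpha<\kappa$ \emph{safe} for $\rho$ if it exceeds the entries of $\rho$ and, for every $\nu\in(\alpha,\kappa)$, some extension of $\rho$ jumps over $[\alpha,\nu)$. Every $\rho\in\cX$ has a safe ordinal. Otherwise there would be $\alpha_0<\alpha_1<\cdots$ such that no extension jumps over any $[\alpha_n,\alpha_{n+1})$; but an extension with an entry above $\sup_n\alpha_n$ misses one of these intervals. The same definitions and argument apply to $\cY$, with extensions on the left.

Choose $\sigma_0\in\cY$, an ordinal $\beta_0$ safe for it, and $\rho_1\in\cX$ with an entry $\geq\beta_0$. For $q=1,\ldots,m$, choose in turn
\begin{itemize}
\item $\alpha_q$ safe for $\rho_q$, and an extension $\sigma_q$ of $\sigma_{q-1}$ jumping over $[\beta_{q-1},\alpha_q)$;
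\item $\beta_q$ safe for $\sigma_q$, and an extension $\rho_{q+1}$ of $\rho_q$ jumping over $[\alpha_q,\beta_q)$.
\end{itemize}
Let $\alpha_{m+1}$ be safe for $\rho_{m+1}$. For $1\leq r\leq m$, let $\sigma_r^*$ extend $\sigma_r$ and jump over $[\beta_r,\alpha_{m+1})$. Let $\beta_{m+1}$ exceed the entries of every $\sigma_r^*$, and let $\rho$ extend $\rho_{m+1}$ and jump over $[\alpha_{m+1},\beta_{m+1})$.

Extending a sequence on the right creates no new left record below its old maximum. So $\rho$ has a left record in each $[\beta_{q-1},\alpha_q)$, has one that is $\geq\beta_{m+1}$, and has none in any $[\alpha_q,\beta_q)$. The latter intervals therefore lie in distinct gaps $G_q$ of $\rho$, and $G_1,\ldots,G_m$ lie between $\beta_0$ and $\alpha_{m+1}$. Similarly, the right records of $\sigma_r^*$ below $\beta_0$ are those of $\sigma_1$. Its other right records lie in the intervals $[\alpha_q,\beta_q)$ with $q\leq r$ or $q=m+1$, and each of these intervals contains one.

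The left records of $\rho\cat\sigma_r^*$ are those of $\rho$. Its right records are those of $\sigma_r^*$, together with the right records of $\rho$ that are $\geq\beta_{m+1}$. Thus, for $q\leq m$, the gap $G_q$ contains a right record exactly when $q\leq r$, while for every other gap the answer does not depend on $r$. So $\osc(\rho\cat\sigma_r^*)-r$ is constant.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sierpinski}]
Using a constructible bijection of $\theta$ with $L_\theta$, we may consider only functions into $\theta$. Let $\kappa=\cf^L(\mu)$. This ordinal has cofinality $\omega_1$, and $\kappa<\omega_2$ by (C1). Fix in $L$ an increasing sequence $\langle\mu_j\mid j<\kappa\rangle$ cofinal in $\mu$ and a sequence of surjections $e_\delta:\mu\to\delta$ for $0<\delta<\theta$.

\medskip\noindent\emph{Walks.}
Fix in $L$ a $\square_\mu$-sequence \cite{Jen72}. Thus, for each limit $\alpha<\theta$ we have a club $D_\alpha\subseteq\alpha$ of order type less than $\mu$, and $D_\delta=D_\alpha\cap\delta$ whenever $\delta<\alpha$ is a limit point of $D_\alpha$. There are ordinals $\xi_0,\xi_1<\mu$, of cofinalities $\omega$ and $\omega_2$ respectively, such that the sets
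$$S_0=\{\delta\mid\otp D_\delta=\xi_0\}\quad\text{and}\quad S_1=\{\delta\mid\otp D_\delta=\xi_1\}$$
are stationary. Let $S=S_0\cup S_1$. Each $D_\alpha$ has at most two limit points in $S\cap\alpha$. Removing initial segments, we obtain a constructible sequence of clubs $C_\alpha\subseteq\alpha$ having no such limit points. Let $C_{\alpha+1}=\{\alpha\}$.

For $i<\beta<\theta$, put $\beta_0=\beta$ and $\beta_{n+1}=\min(C_{\beta_n}\setminus i)$, continuing until $i$ is reached. The \emph{walk} $\tr(i,\beta)$ is the finite sequence of the nodes $\beta_n$ above $i$. If $\delta\in S$ and $\delta<\beta$, then $C_\alpha\cap\delta$ is bounded in $\delta$ for each node $\alpha$ of $\tr(\delta,\beta)$, and so
\begin{equation}\label{eq:walk}
\tr(i,\beta)=\tr(\delta,\beta)\cat\tr(i,\delta)\quad\text{for all sufficiently large }i<\delta.
\end{equation}
Applying Fodor's lemma to the threshold in \eqref{eq:walk} gives the following.
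\begin{enumerate}
\item[$(*)$] If $U\subseteq S$ is stationary and $\varepsilon<\beta(\varepsilon)<\theta$ for $\varepsilon\in U$, then for every sufficiently large $\zeta<\theta$ there is $\varepsilon\in U$ above $\zeta$ with $\tr(\zeta,\beta(\varepsilon))=\tr(\varepsilon,\beta(\varepsilon))\cat\tr(\zeta,\varepsilon)$.
\end{enumerate}

\medskip\noindent\emph{Two labels for the nodes.}
For each $v<\theta$ there is $\eta<\mu$ such that $e_\delta(\eta)=v$ for stationarily many $\delta\in S_1$. One value $\eta_0$ works for all $v$ in a set $\Omega$ of size $\theta$. Let $\ell(\delta)=e_\delta(\eta_0)$. By (C2), every ordinal below $\theta$ is definable in $L_\theta$ from finitely many members of $\Omega$.

For $v<\delta$, let $h_v(\delta)$ be the least $j$ with $v\in e_\delta[\mu_j]$, and let $h_v(\delta)=0$ for $\delta\leq v$. There is $v$ such that, writing $h=h_v$, the set
$$T_j=\{\delta\in S_1\mid h(\delta)\geq j\}$$
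is stationary for every $j<\kappa$. If not, there are a single $j$ and $\mu$ many $v$ such that $h_v(\delta)<j$ for all but nonstationarily many $\delta\in S_1$. Then some $e_\delta[\mu_j]$ contains all these $v$, which is impossible. Both $\ell$ and $h$ are constructible. The \emph{pattern} of a walk is the sequence of $h$-values of its nodes. There are only $\aleph_1$ patterns.

\medskip\noindent\emph{The definition of $\pi_\beta$.}
A \emph{key} is a tuple $(\varphi,n_1,\ldots,n_r,n)$ consisting of a formula and natural numbers. Enumerate the keys recursively. Given $i<\beta$, apply the function $c$ of lemma \ref{lem:osc} to the pattern of $\tr(i,\beta)$, and take the key with that number. Let $\eta<\mu$ be the unique ordinal such that
$$L_\theta\models\varphi\bigl(\eta,\ell(\beta_{n_1}),\ldots,\ell(\beta_{n_r})\bigr),$$
let $\delta$ be the $n$th node from the end of the walk, and put $\pi_\beta(i)=e_\delta(\eta)$. If any step is undefined, put $\pi_\beta(i)=0$. This definition takes place in $L$.

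Suppose that $k:A\to\theta$ and that the set $B$ of $\beta$ for which $\pi_\beta$ does not meet $k$ is unbounded. We prepare the two ends of a walk that contradicts this.

\medskip\noindent\emph{The lower end.}
For each $\delta\in S_0$ that is a limit point of $A$ and is closed under $k$, choose an increasing cofinal $\omega$-sequence in $A\cap\delta$, and a countable $E_\delta\subseteq\mu$ such that $k(i)\in e_\delta[E_\delta]$ for every term $i$ of that sequence. Since $\mu^{\aleph_0}=\mu$, unboundedly many $\delta$ have the same set $E_\delta=E$. If $\zeta\in S_1$ is a limit of these $\delta$, then by \eqref{eq:walk} there are cofinally many $i\in A\cap\zeta$ such that $k(i)=e_\delta(\eta)$ for some $\eta\in E$ and some node $\delta$ of $\tr(i,\zeta)$. There are only countably many choices for $\eta$ and for the position $n$ of this node, counted from the end. So we may fix $\eta$ and $n$ that work for cofinally many $i<\zeta$, for unboundedly many $\zeta\in S_1$.

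Call a walk to $i$ \emph{correct} if $i\in A$ and $k(i)=e_\delta(\eta)$, where $\delta$ is its $n$th node from the end. For $\zeta\in S_1$, let $\cY_\zeta$ be the set of $\sigma$ such that, for cofinally many $i<\zeta$, the walk $\tr(i,\zeta)$ is correct and has pattern $\sigma$. Let $W_\sigma=\{\zeta\in S_1\mid\sigma\in\cY_\zeta\}$. Since there are only $\aleph_1$ patterns and the points of $S_1$ have cofinality $\omega_2$, some $W_\sigma$ is unbounded.

If $\zeta\in S_1$ is a limit point of $W_\sigma$, then \eqref{eq:walk} and the same counting show that $\cY_\zeta$ contains a left extension of $\sigma$ whose first entry is $h(\zeta)$. Suppose that $W_\sigma$ is unbounded and $j<\kappa$. Taking $\zeta\in T_j$, we find a left extension $\sigma'$ of $\sigma$ with an entry $\geq j$ such that $W_{\sigma'}$ is unbounded. Then $\cY_\zeta$ contains a left extension of $\sigma'$ whenever $\zeta\in S_1$ is a limit point of $W_{\sigma'}$. Intersecting $\aleph_1$ many clubs and passing above all the bounded sets $W_\sigma$, we conclude that $\cY_\zeta$ is left-extendible for all $\zeta\in S_1$ in a club.

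\medskip\noindent\emph{The upper end.}
Let $\varphi$ define $\eta$ in $L_\theta$ from $v_1,\ldots,v_r\in\Omega$, where $r\geq1$. Apply $(*)$ successively to tails of the stationary sets $\{\delta\in S_1\mid\ell(\delta)=v_q\}$, starting with walks from members of $B$. We find that for every sufficiently large $\zeta$ there is $\beta\in B$ such that $\tr(\zeta,\beta)$ has nodes with $\ell$-values $v_1,\ldots,v_r$. Fix positions $n_1,\ldots,n_r$ at which these nodes occur for stationarily many $\zeta\in S_1$.

Call a walk \emph{legible} if it starts in $B$ and its node at position $n_q$ has $\ell$-value $v_q$ for each $q$. Let $\cX_\zeta$ be the set of patterns of legible walks to $\zeta$, and let $U_\rho=\{\zeta\in S_1\mid\rho\in\cX_\zeta\}$. Some $U_\rho$ is stationary. Suppose that $U_\rho$ is stationary and $j<\kappa$. By $(*)$, there is a legible walk to every sufficiently large $\varepsilon\in T_j$ whose pattern extends $\rho$. Applying $(*)$ to these walks, we see that for every sufficiently large $\zeta$ the set $\cX_\zeta$ contains a right extension of $\rho$ with an entry $\geq j$. After discarding the nonstationary sets $U_\rho$, we conclude that $\cX_\zeta$ is right-extendible for all $\zeta\in S_1$ in a club.

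\medskip
Fix $\zeta\in S_1$ in both clubs. By lemma \ref{lem:osc}, there are $\rho\in\cX_\zeta$ and $\sigma\in\cY_\zeta$ such that $c(\rho\cat\sigma)$ is the number of the key $(\varphi,n_1,\ldots,n_r,n)$. Choose a legible walk $\tr(\zeta,\beta)$ with pattern $\rho$. Then choose a correct walk $\tr(i,\zeta)$ with pattern $\sigma$, with $i$ so large that $\tr(i,\beta)$ is the concatenation of the two. By definition $\pi_\beta(i)=k(i)$, contrary to $\beta\in B$.
\end{proof}

Applied to constant functions, the theorem shows that for every unbounded $A\subseteq\theta$ there is a constructible function $\psi$ on $\theta$ with $\mu\subseteq\psi[A]$. Since (C1), (C2) and $\square_\mu$ relativize, the proof also applies to $L[a]$ when $a$ is a real without a sharp.

\section{A strengthening of Jensen's covering lemma}

Theorem \ref{thm:sierpinski} concerns functions into $L_\theta$. An arbitrary function from $\theta$ to $L$ need not reduce to one of these, because a constructible set of size $\theta$ may be larger than $\theta$ in $L$. This problem does not arise at the singular cardinal $\mu$. We therefore transfer the theorem from $\mu^+$ to $\mu$, by means of the following standard consequence of square. It is a form of Shelah's almost disjoint sets principle, and the proof is the better-scale argument of \cite{CFM01}.

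\begin{lemma}\label{lem:transversal}
The following holds in $L$. If $\mu$ is singular of cofinality $\kappa$, then there are sets $A_\alpha\subseteq\mu$ of size $\kappa$, for $\alpha<\mu^+$, such that $\langle A_\alpha\mid\alpha<\beta\rangle$ has an injective choice function for every $\beta<\mu^+$.
\end{lemma}

\begin{proof}
Take a $\square_\mu$-sequence $\langle D_\alpha\rangle$ as before and an increasing sequence of regular cardinals $\langle\mu_j\mid j<\kappa\rangle$ cofinal in $\mu$. Define $f_\alpha\in\prod_j\mu_j$ by $f_0=0$ and $f_{\alpha+1}=f_\alpha+1$, and at limits by
$$f_\alpha(j)=\sup\{f_\gamma(j)+1\mid\gamma\in D_\alpha\}$$
if $\otp D_\alpha<\mu_j$, with value $0$ otherwise. These functions increase modulo bounded sets. We find by induction on $\beta$ functions $g_\beta:\beta\to\kappa$ such that $f_\alpha(j)<f_{\alpha'}(j)$ whenever $\alpha<\alpha'<\beta$ and $j\geq g_\beta(\alpha),g_\beta(\alpha')$.

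To pass from $\beta$ to $\beta+1$, raise each $g_\beta(\alpha)$ to a point beyond which $f_\alpha<f_\beta$. If $\beta$ is a limit and $\alpha<\beta$, let $\alpha^*$ be the least member of $D_\beta$ above $\alpha$. Choose $g_\beta(\alpha)\geq g_{\alpha^*}(\alpha)$ so large that for all $j\geq g_\beta(\alpha)$ we have $f_\alpha(j)<f_{\alpha^*}(j)$, and also $f_\gamma(j)<f_\alpha(j)$ for all $\gamma\in D_\beta\cap\alpha$. This is possible because $D_\beta\cap\alpha$ is finite or is the union of a finite set with some $D_\delta$, where $\delta\leq\alpha$. Given $\alpha<\alpha'<\beta$, either $\alpha'<\alpha^*$ and the induction hypothesis applies, or else $f_\alpha(j)<f_{\alpha^*}(j)\leq f_{\alpha'}(j)$.

Identify $\kappa\times\mu$ with $\mu$, and let $A_\alpha$ be the graph of $f_\alpha$. The map $\alpha\mapsto(g_\beta(\alpha),f_\alpha(g_\beta(\alpha)))$ is an injective choice function on $\beta$.
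\end{proof}

\begin{lemma}\label{lem:few}
Assume that $0^\sharp$ does not exist. Let $\nu<\mu_0<\mu$, where $\nu$ is a singular cardinal and $\mu_0$ and $\mu$ are strong limit cardinals of cofinality $\omega_1$. Any $\nu$ many functions from $\mu$ to $L$ are met by one constructible function.
\end{lemma}

\begin{proof}
Let the functions be $k_\gamma$ for $\gamma<\nu$. By (C1), their values lie in the range of one constructible function on $\mu$, and so we may assume that $k_\gamma:\mu\to\mu$. Take the sets $A_\alpha$ of lemma \ref{lem:transversal}, which have size $\aleph_1$. For each $\alpha<\mu^+$, choose by (C1) a constructible $z_\alpha:\nu\to\mu$ whose range includes $k_\gamma[A_\alpha]$ for every $\gamma<\nu$. Note that $z_\alpha\in L_{\mu^+}$.

Apply theorem \ref{thm:sierpinski} to the functions $\alpha\mapsto(z_\alpha,\xi)$, one for each $\xi<\mu_0^+$. A single $\pi_\beta$ meets them all, say $\pi_\beta(\alpha_\xi)=(z_{\alpha_\xi},\xi)$. Transport $\pi_\beta$ along a constructible injective choice function for $\langle A_\alpha\mid\alpha<\beta\rangle$. We obtain constructible functions $Z$ and $\chi$ on $\mu$, and points $x_\xi\in A_{\alpha_\xi}$, such that
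$$Z(x_\xi)=z_{\alpha_\xi}\quad\text{and}\quad\chi(x_\xi)=\xi.$$
Choose $w_\xi:\nu\to\nu$ with $k_\gamma(x_\xi)=Z(x_\xi)(w_\xi(\gamma))$ for all $\gamma$. Since $2^\nu<\mu_0$, there is one $w$ such that $w_\xi=w$ for all $\xi$ in an unbounded set $A\subseteq\mu_0^+$. By theorem \ref{thm:sierpinski} at $\mu_0$, there is a constructible $\psi$ with $\nu\subseteq\psi[A]$. Let
$$s(x)=Z(x)\bigl(\psi(\chi(x))\bigr),$$
with value $0$ where this is undefined. Given $\gamma<\nu$, choose $\xi\in A$ with $\psi(\xi)=w(\gamma)$. Then $s(x_\xi)=k_\gamma(x_\xi)$.
\end{proof}

\begin{theorem}[Main theorem \ref{main:covering}]\label{thm:covering}
Let $\lambda$ be ample. Then $0^\sharp$ does not exist if and only if any $\lambda$ many functions from $\lambda$ to $L$ are met by one constructible function on $\lambda$.
\end{theorem}

\begin{proof}
If $0^\sharp$ exists, then the range of a constructible function on $\lambda$ contains only finitely many Silver indiscernibles above $\lambda$. So already a countable family of constant functions is a counterexample.

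Assume that $0^\sharp$ does not exist. By lemma \ref{lem:few}, any family of fewer than $\lambda$ functions from $\lambda$ to $L$ is met by one constructible function. Also, there is $\mu<\lambda$ such that any $\cf\lambda$ many functions from $\mu$ to $L$ are met by one constructible function. Identify $\lambda$ constructibly with $\mu\times\lambda$, and split the given family into subfamilies $\mathcal K_i$, for $i<\cf\lambda$, each of size less than $\lambda$. For $y<\mu$, let $s_i(y)$ be a constructible function on $\lambda$ meeting $k(y,\cdot)$ for every $k\in\mathcal K_i$. Each $s_i$ is a function from $\mu$ to $L$, so some constructible $s'$ meets all the $s_i$. The function $s(y,x)=s'(y)(x)$, with value $0$ where this is undefined, meets every member of the family.
\end{proof}

\section{Realizing inner models inside $L$}

The implication from sharps to embeddings is the easy one. It uses Hamkins's modification of the Mostowski collapse \cite[section 6]{Ham13}: if $\rightharpoonup$ is a set-like well-founded relation, then the recursion
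$$\pi(v)=\{\pi(w)\mid w\rightharpoonup v\}\cup\{\{\emptyset,v\}\}$$
defines an injection such that $w\rightharpoonup v$ if and only if $\pi(w)\in\pi(v)$.

\begin{proposition}\label{prop:sharp}
If $r$ is a real and $r^\sharp$ exists, then $L[r]$ embeds into $L$.
\end{proposition}

\begin{proof}
Enumerate the Skolem terms of $L[r]$ as $\tau_n$. For each $x\in L[r]$, take the least representation $x=\tau_{n_x}(u_x)$, where $u_x$ is an increasing finite sequence of Silver indiscernibles for $L[r]$. Whether $\tau_m(u)\in\tau_{m'}(u')$ depends only on $m$, $m'$ and the order pattern $o(u,u')$ of the two sequences. Let $T_n$ be the finite set of triples $(m,m',o)$ with $m,m'\leq n$ for which membership holds.

Define in $L$ a digraph whose vertices are the tuples $(\beta,n,u,T)$, where $n<\omega$, the sequence $u$ is a finite increasing sequence of ordinals below $\beta$, and $T$ is hereditarily finite. Put
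$$(\beta,n,u,T)\rightharpoonup(\beta',n',u',T')\quad\longleftrightarrow\quad\beta<\beta'\text{ and }(n,n',o(u,u'))\in T\cup T'.$$
This relation is set-like and well-founded, so the collapse above, performed in $L$, embeds it into $\langle L,\in\rangle$. Let $\beta_x$ be the least ordinal above the terms of $u_x$ and above $\beta_y$ for all $y\in x$. Then $x\mapsto(\beta_x,n_x,u_x,T_{n_x})$ embeds $\langle L[r],\in\rangle$ into the digraph.
\end{proof}

We also need a familiar counting fact about indiscernibles.

\begin{observation}\label{obs:traces}
If $0^\sharp$ exists and $A\subseteq L$ is an infinite set, then there are at most $|A|$ sets of the form $Y\cap A$ with $Y\in L$. Consequently, every inner model containing $0^\sharp$ escapes $L$.
\end{observation}

\begin{proof}
The set $A$ lies in the Skolem hull of a set $I_0$ of $|A|$ many indiscernibles. If $Y=\tau(u)$, then $Y\cap A$ depends only on $\tau$ and the position of $u$ relative to $I_0$, and there are only $|A|$ possibilities.

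Now work in an inner model containing $0^\sharp$, and let $R=\{y_\alpha\mid\alpha<\theta\}$ be a set of ordinals of regular size $\theta$. The intersections of constructible functions with $R\times\theta$ can be listed as $G_\alpha$ for $\alpha<\theta$. Choose $D(y_\alpha)<\theta$ different from $G_\beta(y_\alpha)$ for every $\beta\leq\alpha$ for which this is defined.
\end{proof}

\section{Warming up with Cohen reals}

The main argument begins by finding a large set of ordinals on which the embedding belongs to a smaller model. In a Cohen extension such a set is easy to find, and we treat this case first. It shows that the inner-model analogue of Hamkins's second theorem, that the countable models of set theory are linearly pre-ordered by embeddability, has large cardinal strength when asserted in that extension.

\begin{proposition}\label{prop:cohen}
Every real has a sharp if and only if, after adding a Cohen real, the models $L[r]$ for reals $r$ are linearly pre-ordered by embeddability.
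\end{proposition}

\begin{proof}
Each real of the Cohen extension $V[c]$ lies in $L[a][c]$ for some real $a\in V$, and so it has a sharp if $a$ does. Thus, if every real of $V$ has a sharp, then in $V[c]$ every $L[r]$ embeds into $L$, by proposition \ref{prop:sharp}, and hence into all the others.

Conversely, let $a\in V$ be a real, and split $c$ into mutually generic Cohen subsets $c_0,c_1$ of $\omega$. By symmetry we may assume that there is an embedding $j:L[a,c_0]\to L[a,c_1]$. Let $\theta=\beth_{\omega_1}^+$. The values of $j$ lie in $V[c_1]$, and the forcing adding $c_0$ is countable. So there is an unbounded $I\subseteq\theta$ with $j\restrict I\in V[c_1]$. For every $X\subseteq\theta$ in $L[a,c_0]$, it follows that
$$X\cap I=\{\alpha\in I\mid j(\alpha)\in j(X)\}\in V[c_1].$$
If $a^\sharp$ does not exist in $V$, then it does not exist in $V[c_1]$, and theorem \ref{thm:sierpinski} for $L[a]$ gives $\psi\in L[a]$ with $\omega\subseteq\psi[I]$. Taking $X=\psi^{-1}[c_0]$, we get $c_0=\psi[X\cap I]\in V[c_1]$, a contradiction.
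\end{proof}

In the main theorem there is no genericity to exploit, and the surrounding universe is arbitrary. Theorem \ref{thm:covering} will supply the set $I$, and the contradiction will use the following facts from Jensen's fine structure theory \cite{Jen72}, \cite[chapter VI]{Dev84}. Let $\fA^n_\beta=\langle J_\rho,\in,A\rangle$ be the $n$th \emph{standard reduct} of $J_\beta$, where $\rho=\rho^n_\beta$ is the $n$th projectum and $A$ is the $n$th standard code. For $n=0$, this is just $J_\beta$.
\begin{enumerate}
\item[(F1)] $\fA^n_\beta$ is amenable and definable over $J_\beta$. Any member of $J_\beta$ that is a subset of a member of $J_\rho$ belongs to $J_\rho$.
\item[(F2)] $\fA^n_\beta$ has a $\Sigma_1$ Skolem function $h$ and a well-order $<_J$, both uniformly $\Sigma_1$-definable. If $\nu\in J_\rho$ is an infinite cardinal, then the $\Sigma_1$-elementary hull of $\nu\cup\{q\}$ is
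$$\Hull(\nu,q)=\{h(i,\langle\xi,q\rangle)\mid i<\omega,\ \xi<\nu\}.$$
If $\omega\rho^{n+1}_\beta\leq\nu$, then $J_\rho=\Hull(\nu,q)$ for some $q$.
\item[(F3)] The transitive collapse of a $\Sigma_1$-elementary substructure of $\fA^n_\beta$ is $\fA^n_{\bar\beta}$ for some $\bar\beta$.
\end{enumerate}
They yield a rigidity property of finitely generated hulls, by the usual argument with least parameters.

\begin{lemma}\label{lem:rigid}
The following holds in $L$. Let $\lambda$ be an infinite cardinal, and let $X=\Hull(\lambda,q_0)$ and $Y=\Hull(\lambda,q_1)$ be hulls in a standard reduct, with $\lambda,\lambda^+\in X\subseteq Y$. If $X\cap\lambda^+=Y\cap\lambda^+$, then $X=Y$.
\end{lemma}

\begin{proof}
Since $\lambda+1\subseteq X$, the common intersection is an ordinal $\gamma$. By (F3), the collapses of $X$ and $Y$ are reducts $\fA^n_{\beta_0}$ and $\fA^n_{\beta_1}$. In each of them $\gamma$ is the image of $\lambda^+$, so by (F1) there is no surjection from $\lambda$ to $\gamma$ in $J_{\beta_i}$. On the other hand, each reduct is the hull of $\lambda$ and one point, and so such a surjection is definable over $J_{\beta_i}$. Hence $\beta_0=\beta_1$.

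The two collapses are thus the same structure $\fB$, and the inclusion $X\subseteq Y$ induces a $\Sigma_1$-elementary map $\sigma:\fB\to\fB$ fixing $\lambda+1$ pointwise. Let $q$ be $<_J$-least such that $\fB=\Hull(\lambda,q)$. Since $\sigma$ preserves a well-order, $q\leq_J\sigma(q)$. If the inequality is strict, then $q$ witnesses in $\fB$ that
$$\exists q'<_J\sigma(q)\ \exists i<\omega\ \exists\xi<\lambda\quad\sigma(q)=h(i,\langle\xi,q'\rangle).$$
This is a $\Sigma_1$ assertion about $\sigma(q)$ and $\lambda$, so it also holds of $q$ and $\lambda$. Then some $q'<_Jq$ generates $\fB$ over $\lambda$, contrary to the choice of $q$. So $\sigma(q)=q$. It follows that $\sigma$ is the identity, and $X=Y$.
\end{proof}

\section{Proving the main theorems}

\begin{theorem}[Main theorem \ref{main:strength}]\label{thm:strength}
If an inner model $M$ escapes $L$ and every set in $M$ embeds into $L$, then $0^\sharp$ exists. If $r$ is a real and $L[r]$ escapes $L$, then the following are equivalent:
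\begin{enumerate}
\item $L[r]$ embeds into $L$.
\item Every set in $L[r]$ embeds into $L$.
\item $r^\sharp$ exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $M$ is as stated and that $0^\sharp$ does not exist. Choose an ample cardinal $\lambda$ so large that the definition of escaping applies to all regular cardinals of $M$ above $\lambda$. Let $\mu=\beth_{\lambda^+}$, which is ample and has cofinality $\lambda^+$. By (C1), both $\lambda^+$ and $\mu^+$ are computed correctly in $L$. Fix an embedding $j:P(\mu)^M\to L$. Its domain includes the ordinals below $\mu$.

\begin{sublemma}\label{sub:set}
There are a set $I\subseteq\mu$ and a constructible sequence $\vec b=\langle b_t\mid t<\mu\rangle$ of functions $b_t:\lambda\to\mu$ such that:
\begin{enumerate}
\item For every $X\subseteq\mu$ in $M$ there is $Y\subseteq\mu$ in $L$ with $X\cap I=Y\cap I$.
\item Every subset of $\mu$ of size at most $\lambda$ is contained in $\ran b_t$ for some $t\in I$.
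\end{enumerate}
\end{sublemma}

\begin{proof}
There are $\mu$ many constructible functions $b:\lambda\to\mu$. For each of them, consider the function $t\mapsto(j(t),b)$ on $\mu$. By theorem \ref{thm:covering}, one constructible function $t\mapsto(s(t),b_t)$ meets all of these, and we may assume that every $b_t$ maps $\lambda$ to $\mu$. Let $I=\{t<\mu\mid s(t)=j(t)\}$. For (1), take $Y=\{t<\mu\mid s(t)\in j(X)\}$. Every constructible $b:\lambda\to\mu$ equals $b_t$ for some $t\in I$, so (2) follows from (C1).
\end{proof}

We have no further use for $j$. The next two lemmas pass from subsets of $\mu$ to functions into $\lambda^+$, and then to functions into $\mu$.

\begin{sublemma}\label{sub:bound}
For every $f:\mu\to\lambda^+$ in $M$ there is $F:\mu\to\lambda^+$ in $L$ such that $f(t)<F(t)$ for all $t\in I$.
\end{sublemma}

\begin{proof}
In $L$, choose surjections $u_\gamma:\lambda\to L_\gamma$ for $0<\gamma<\lambda^+$, and define $p_\gamma:\lambda\times\lambda\to2$ as follows. If $u_\gamma(\xi)$ is a pair $(s,z)$ with $s:\lambda\to\lambda$ and $z:\lambda\to2$, let
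$$p_\gamma(\xi,x)=1-z(s(x)).$$
In all other cases, including $\gamma=0$, let the value be $0$.

For $\xi,x<\lambda$, the set $\{t<\mu\mid p_{f(t)}(\xi,x)=1\}$ is in $M$, so it agrees on $I$ with a constructible set $Y_{\xi,x}$. By (C1) there is a constructible sequence $\langle Z_\eta\mid\eta<\lambda\rangle$ listing all these sets, say $Y_{\xi,x}=Z_{k_\xi(x)}$. Let $z_t:\lambda\to2$ be the characteristic function of $\{\eta\mid t\in Z_\eta\}$. The map $t\mapsto z_t$ is constructible, and
\begin{equation}\label{eq:read}
p_{f(t)}(\xi,x)=z_t(k_\xi(x))\quad\text{for all }t\in I\text{ and }\xi,x<\lambda.
\end{equation}
By theorem \ref{thm:covering}, some constructible $s:\lambda\to\lambda$ meets every $k_\xi$. Let $F(t)$ be the least $\gamma$ with $(s,z_t)\in L_\gamma$. Then $F$ is constructible and takes values below $\lambda^+$.

Suppose that $t\in I$ and $f(t)\geq F(t)$. Then $(s,z_t)=u_{f(t)}(\xi)$ for some $\xi$. Choose $x$ with $s(x)=k_\xi(x)$. By definition $p_{f(t)}(\xi,x)=1-z_t(k_\xi(x))$, contradicting \eqref{eq:read}.
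\end{proof}

\begin{sublemma}\label{sub:capture}
For every $d:\mu\to\mu$ in $M$ there are a countable $E\subseteq\mu$ and a family $\cG$ of at most $\lambda$ constructible functions from $\mu$ to $\mu$ with the following property. If $t\in I$ and $E\subseteq\ran b_t$, then $d(t)=G(t)$ for some $G\in\cG$.
\end{sublemma}

\begin{proof}
For each constructible $g:\omega\times\lambda\times\mu\times\mu\to\mu$, the function
$$f_g(t)=\sup\bigl(\lambda^+\cap\{g(i,\xi,t,d(t))\mid i<\omega,\ \xi<\lambda\}\bigr)$$
belongs to $M$ and maps $\mu$ to $\lambda^+$. By lemma \ref{sub:bound}, choose $F_g:\mu\to\lambda^+$ in $L$, and hence in $L_{\mu^+}$, strictly bounding it on $I$. Choose $\alpha\in(\mu,\mu^+)$ of cofinality $\omega$ such that $J_\alpha=L_\alpha\prec L_{\mu^+}$, the sequence $\vec b$ is in $J_\alpha$, and $J_\alpha$ is closed under $g\mapsto F_g$.

Let $\beta\geq\alpha$ be least such that $J_{\beta+1}$ contains a subset of $\mu$ that is not in $J_\alpha$. There is $n$ with $\omega\rho^{n+1}_\beta\leq\mu<\omega\rho^n_\beta$. We work in $\fA=\fA^n_\beta=\langle J_\rho,\in,A\rangle$. Here $\rho\geq\alpha$, since $\mu$ is the largest cardinal of $J_\alpha$, and every subset of $\mu$ in $J_\rho$ belongs to $J_\alpha$. By (F2) there is $p$ with $J_\rho=\Hull(\mu,p)$. We may take $p$ to be a finite tuple having $\lambda$, $\lambda^+$ and $\vec b$ among its entries.

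Write $h(i,x)=y$ as $\exists w\,H(w,i,x,y)$, where $H$ is $\Sigma_0$ over $\fA$. The set $J_\rho$ is the increasing union of Jensen's auxiliary levels $S_\tau\in J_\rho$, for $\tau<\omega\rho$. Let $h_\tau$ be the part of $h$ for which the value $y$ and some witness $w$ lie in $S_\tau$. By amenability, the restriction of $h_\tau$ to any member of $J_\rho$ is in $J_\rho$.

No partial function in $J_\rho$ maps $\omega\times\mu$ cofinally into $\alpha$. This is clear if $\rho=\alpha$. If $\rho>\alpha$, then such a function, combined with the $<_J$-least surjections from $\mu$ to the nonzero ordinals below $\alpha$, would give a subset of $\mu$ in $J_\rho$ coding a well-order of type $\alpha$, and no such set is in $J_\alpha$. Now take a cofinal $\omega$-sequence in $\alpha$, and write its $m$th term as $h_{\tau_m}(i_m,\langle\xi_m,p\rangle)$ with $\xi_m<\mu$. By what we just showed, the ordinals $\tau_m$ are cofinal in $\omega\rho$. Thus $h=\bigcup_mh_{\tau_m}$.

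For $i<\omega$, $\xi<\lambda$ and $t,u<\mu$, put
$$g_m(i,\xi,t,u)=h_{\tau_m}(i,\langle\xi,\langle t,u,p\rangle\rangle)$$
if this is an ordinal below $\mu$, and let the value be $0$ otherwise. Each $g_m$ is in $J_\rho$ and is coded by a subset of $\mu$, so it is in $J_\alpha$. Hence $F_{g_m}\in J_\alpha\subseteq J_\rho$, and so $F_{g_m}=h(i,\langle\eta_m,p\rangle)$ for some $i<\omega$ and $\eta_m<\mu$. Let $E=\{\eta_m\mid m<\omega\}$, and let $\cG$ consist of the functions $t\mapsto g_m(i,\xi,t,0)$, for $m,i<\omega$ and $\xi<\lambda$.

Suppose that $t\in I$ and $E\subseteq\ran b_t$. Consider
$$X=\Hull(\lambda,\langle t,0,p\rangle)\ \subseteq\ Y=\Hull(\lambda,\langle t,d(t),p\rangle).$$
Since $b_t\in X$ and $\lambda\subseteq X$, we have $E\subseteq X$. So $X$ contains every $F_{g_m}$, and hence every ordinal $F_{g_m}(t)$. Any $y\in Y\cap\lambda^+$ has the form $g_m(i,\xi,t,d(t))$, and then
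$$y\leq f_{g_m}(t)<F_{g_m}(t)\in X\cap\lambda^+.$$
Since $X\cap\lambda^+$ is an ordinal, $y\in X$. Lemma \ref{lem:rigid} now gives $X=Y$. In particular $d(t)\in X$, so that $d(t)=g_m(i,\xi,t,0)$ for some $m$, $i$ and $\xi$.
\end{proof}

It remains to use the assumption that $M$ escapes $L$. Let $\Theta$ be a sufficiently large regular cardinal. Take $N\prec\langle H_\Theta,\in,M\cap H_\Theta\rangle$ of size $\lambda$, with $\lambda+1\subseteq N$ and $\mu,I,\vec b\in N$. By lemma \ref{sub:set}, there is $t\in I$ with $N\cap\mu\subseteq\ran b_t$. Since $\ran b_t$ is bounded in $\mu$, we have $t\notin N$; otherwise $N\cap\mu$ would contain a strict upper bound for it. If $d:\mu\to\mu$ is in $N\cap M$, then the witnesses $E$ and $\cG$ of lemma \ref{sub:capture} can be found in $N$, and they are then subsets of $N$. Consequently,
\begin{equation}\label{eq:capture}
\text{for every }d:\mu\to\mu\text{ in }N\cap M\text{ there is }G:\mu\to\mu\text{ in }N\cap L\text{ with }d(t)=G(t).
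\end{equation}

If $x$ belongs to some set in $N\cap M$, let
$$K(x)=\{f(x)\mid f\in N\cap M\text{ is a function and }x\in\dom f\}.$$
By choice in $M$, this is the least elementary substructure of $H_\Theta^M$ containing $x$ and including $N\cap M$. Call $(x,R)$ a \emph{location} if
$$x\in K(t),\qquad t\notin K(x),\qquad R\in K(x),\qquad t\in R\subseteq\mu.$$
For example, $(\emptyset,\mu)$ is a location. Choose a location $(x,R)$ for which $\theta=|R|^M$ is least. Then $\theta>\lambda$, since otherwise $R\subseteq K(x)$.

Suppose that $\theta$ is singular in $M$. Then $K(x)$ contains a partition $\langle R_i\mid i<\kappa\rangle$ of $R$, where $\kappa<\theta$ and $|R_i|^M<\theta$ for each $i$. Let $t\in R_i$. We have $\langle x,i\rangle\in K(t)$ and $R_i\in K(\langle x,i\rangle)$, so the minimality of $\theta$ implies that $t\in K(\langle x,i\rangle)$. Write $t=f(\langle x,i\rangle)$ with $f\in N\cap M$, and let
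$$R'=\mu\cap\{f(\langle x,i'\rangle)\mid i'<\kappa,\ \langle x,i'\rangle\in\dom f\}.$$
Then $(x,R')$ is a location with $|R'|^M\leq\kappa<\theta$, a contradiction.

So $\theta$ is regular in $M$. Since $M$ escapes $L$, there is $D:R\to\theta$ in $M$ whose set of agreement with each constructible function has size less than $\theta$ in $M$. By elementarity we may take $D\in K(x)$. Then $D(t)\in K(t)\cap\mu$, so $D(t)=d(t)$ for some $d:\mu\to\mu$ in $N\cap M$. By \eqref{eq:capture}, there is $G\in N\cap L$ with $D(t)=G(t)$. Let
$$R'=\{y\in R\mid D(y)=G(y)\}.$$
Again $(x,R')$ is a location with $|R'|^M<\theta$. This contradiction proves that $0^\sharp$ exists.

Finally, suppose that $L[r]$ escapes $L$. Clearly (1) implies (2), and (3) implies (1) by proposition \ref{prop:sharp}. Assume (2). We have just shown that $0^\sharp$ exists. Let $j$ embed $P(\aleph_\omega)\cap L[r]$ into $L$. Distinct members $X$ of this set have distinct traces $j(X)\cap j[\aleph_\omega]$, so by observation \ref{obs:traces} there are only $\aleph_\omega$ of them. Thus $L[r]$ does not compute the successor of $\aleph_\omega$ correctly, and $r^\sharp$ exists by (C1) for $L[r]$.
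\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Analytic determinacy.
\item Every real belongs to a model $L[r]$, for a real $r$, that escapes $L$ and embeds into $L$.
\item After adding a Cohen real, the models $L[r]$ for reals $r$ are linearly pre-ordered by embeddability.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorems of Martin \cite{Mar70} and Harrington \cite{Har78}, statement (1) holds exactly when every real has a sharp. So (1) and (3) are equivalent by proposition \ref{prop:cohen}. If every real has a sharp, then for a given real $a$ the real $r=a^\sharp$ witnesses (2), by observation \ref{obs:traces} and proposition \ref{prop:sharp}. Conversely, if $a\in L[r]$ as in (2), then $r^\sharp$ exists by theorem \ref{thm:strength}, and hence so does $a^\sharp$.
\end{proof}

For the remaining main theorem we force a model that escapes $L$ and can never acquire a sharp. We use Hechler forcing at uncountable cardinals, as in \cite{CS95}. That Easton products can be incompatible with sharps is a known phenomenon; see \cite{Fri00}. We also use Jensen's coding theorem \cite{BJW82,Fri00}: every countable transitive model of $\ZFC$ has a class-forcing extension satisfying $\ZFC+V=L[a]$ for a real $a$, and cofinalities can be preserved if the ground model satisfies $\GCH$.

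\begin{theorem}[Main theorem \ref{main:outer}]\label{thm:outer}
Every countable transitive model of $\ZFC$ has a class-forcing extension $M=L[r]$ such that in every outer model of $M$, some set in $M$ fails to embed into $L$. Cofinalities can be preserved if the original model satisfies $\GCH$.
\end{theorem}

\begin{proof}
All constructible hierarchies in this proof have the height of the given model. By the coding theorem, we may assume that this model is $L[a]$ for a real $a$.

For each regular $\theta$, let $\mathbb D_\theta$ consist of the pairs $(s,f)\in\theta^{<\theta}\times\theta^\theta$. A stronger condition $(s',f')$ has $s'\supseteq s$ and $f'\geq f$ pointwise, with $s'(\alpha)>f(\alpha)$ for $\alpha\in\dom s'\setminus\dom s$. This forcing is ${<}\theta$-closed, and conditions with the same first coordinate are compatible. It adds a function $D_\theta:\theta\to\theta$ that eventually dominates every such function of the ground model.

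Force over $L[a]$ with the Easton product of the $\mathbb D_\theta$. For regular $\theta$, the part up to and including $\theta$ has size $\theta^+$ and is a union of $\theta$ many linked sets, while the rest is ${\leq}\theta$-closed. By Easton's argument \cite[chapter 15]{Jec03}, the product preserves $\ZFC$, cofinalities and the $\GCH$. Apply the coding theorem again, preserving cofinalities, to obtain $M=L[r]$.

The model $M$ escapes $L$. Indeed, it has the same cardinals as $L[a]$, so it satisfies that $a^\sharp$ does not exist. Let $R\in M$ be a set of ordinals of uncountable regular size $\theta$. By covering there is an injection $e\in L[a]$ from a superset of $R$ into $\theta$. Put $D(y)=D_\theta(e(y))$ for $y\in R$. If $G$ is a constructible function, then $D_\theta$ agrees with $G\circ e^{-1}\in L[a]$ only boundedly often. So $D$ agrees with $G$ at fewer than $\theta$ points.

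Let $N$ be an outer model of $M$, and suppose that every set in $M$ embeds into $L$ in $N$. Work in $N$. By theorem \ref{thm:strength}, $r^\sharp$ exists, and hence $a^\sharp$ exists. Let $\theta=\omega_1$. For each Skolem term $\tau$ of $L[a]$ and each $n<\omega$, define
$$f_{\tau,n}(\alpha)=\sup\bigl(\theta\cap\{\tau(\vec\xi,\aleph_1,\ldots,\aleph_n)\mid\vec\xi\leq\alpha\}\bigr)\qquad(\alpha<\theta).$$
These are countably many functions from $\theta$ to $\theta$, each in $L[a]$, so $D_\theta$ dominates them all beyond a single point. By remarkability, every ordinal below the least $L[a]$-indiscernible above $\alpha$ has the form $\tau(\vec\xi,\aleph_1,\ldots,\aleph_n)$ with $\vec\xi\leq\alpha$. Thus, for all sufficiently large $\alpha<\theta$, the interval $(\alpha,D_\theta(\alpha)]$ contains an indiscernible.

Iterating $D_\theta$ from such an $\alpha$ gives an increasing $\omega$-sequence in $M$ whose supremum is a limit of indiscernibles. This supremum is itself an indiscernible, and so it is uncountable and regular in $L[a]$. That contradicts the preservation of cofinalities between $L[a]$ and $M$.
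\end{proof}

\section{Questions}

If there is an embedding $j:V\to L$, then $0^\sharp$ does not exist, since $P(\omega)$ would otherwise violate observation \ref{obs:traces}. By theorem \ref{thm:strength}, it follows that no inner model escapes $L$. It is natural to ask how close this necessary condition comes to describing the models that can be embedded by forcing.

\begin{question}
Suppose that $M$ is a countable transitive model of $\ZFC$, no definable inner model of which escapes $L^M$. Does $M$ embed into $L^M$ in some outer model?
\end{question}

The proof of theorem \ref{thm:strength} uses condensation for $L$ in lemma \ref{lem:rigid}. For larger core models, one would presumably have to replace this by a comparison argument.

\begin{question}
Suppose that there is no inner model with a Woodin cardinal, and let $K$ be the core model. Can an inner model $M\supseteq K$ both escape $K$, in the evident sense, and embed into $K$?
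\end{question}

Finally, ampleness enters theorem \ref{thm:covering} through counting arguments, and we do not know that it is needed.

\begin{question}
If $0^\sharp$ does not exist, are any $\aleph_\omega$ many functions from $\aleph_\omega$ to the ordinals met by one constructible function?
\end{question}

\end{document}
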